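\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\title[A short proof of the characterization of slow systems]{A short proof that slow Cantor systems are exactly those whose finite orbits attract}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gangloff and Oprocha proved that a Cantor system embeds in $\R$ with vanishing derivative exactly when its finite orbits are all attracting. We give a short, self-contained proof, valid on every zero-dimensional compact metric space. We list clopen sets in such an order that nearby points are told apart earlier than their images. The embedding is then a weighted sum of the indicator functions of these sets.
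\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a continuous self-map of a compact metric space $X$. The system $(X,f)$ \textit{embeds in the real line with vanishing derivative}, or is \textit{slow}, if there are a topological embedding $\psi\colon X\to\R$ and a differentiable map $g\colon\R\to\R$ with $g\circ\psi=\psi\circ f$ and $g'=0$ on $\psi(X)$. This paper concerns the following question.

\begin{question}\label{q}
Which dynamical systems on a Cantor set are slow?
\end{question}

In view of the contraction principle, one might expect every slow system to have a periodic point. Ciesielski and Jasi\'nski \cite{CJ} disproved this by showing that the $2$-adic odometer is slow, and Ciesielski \cite{C} later gave a short presentation of this example. Boro\'nski, Kupka and Oprocha treated all odometers in \cite{BKO1} and all minimal Cantor systems in \cite{BKO2}, the latter by means of the graph coverings of Gambaudo and Martens \cite{GM}. Question~\ref{q} was then settled by Gangloff and Oprocha. Their main theorem \cite[Theorem~1.2]{GO} is the Cantor case of the statement below, and the general case is \cite[Theorem~1.3]{GO}.

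\begin{theorem}[Gangloff--Oprocha]\label{thm:main}
Let $X$ be a zero-dimensional compact metric space and let $f\colon X\to X$ be continuous. Then $(X,f)$ embeds in the real line with vanishing derivative if and only if each of its finite orbits is attracting.
\end{theorem}

The proof in \cite{GO}, the only one we know of, builds a special graph covering of the system. Each partition is split into an attracted part and a supercyclical part. The first is refined until it has no branching. The second is marked using a version of Krieger's lemma, and then rectified until it branches only at markers. Finally, nested intervals are placed according to two different rules, and the derivative is estimated separately at periodic and at nonperiodic points.

Our purpose is to prove Theorem~\ref{thm:main} without these steps. The embedding is
\begin{equation}\label{eq:psi}
\psi(x)=\sum_{i\ge1}3^{-i^2}\,\mathbf 1_{A_i}(x),
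\end{equation}
where $A_1,A_2,\dots$ is a list of clopen sets in which each nonempty term directly follows its own preimage, with a marker set removed. The marker sets are taken next to the closed set of points that are maximal in their own orbit. Attraction is used once, in a compactness argument, and a single estimate gives the derivative at all points. Beyond elementary topology, the only fact we quote is the existence of minimal sets.

Several ideas come from earlier work. The plan of contracting along orbits except at markers, with each point marked at only finitely many scales, is that of \cite{BKO2} and \cite{GO}. Refinement by successive preimages also appears in \cite{GO}. For the odometer, an embedding given by a series is used in \cite{C}. The selection of extremal points in Lemma~\ref{lem:open} is a topological variant of the usual proof of the Slaman--Steel marker lemma (see \cite[Lemma~6.7]{KM}). Lemma~\ref{lem:ext} is an easy case of Jarn\'\i k's extension theorem (see \cite{CC}). What we add is the reduction to an ordering of clopen sets, and the direct construction of this ordering.

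Section~\ref{sec:seq} describes the ordering that we need, Section~\ref{sec:attr} constructs it, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\section{Zero-dimensional systems and separating sequences}\label{sec:seq}

Throughout, $X$ is a nonempty compact metric space which is \textbf{zero-dimensional}, meaning that its clopen sets form a base. The map $f\colon X\to X$ is continuous, and need not be injective or surjective. Since $X$ is homeomorphic to a subset of the middle-third Cantor set, we assume that $X\subset\R$ and use the order and the distance of $\R$.

Orbits are forward orbits. As in \cite{GO}, a \textbf{finite orbit} is the orbit of a periodic point. A \textbf{minimal set} is a nonempty closed set $Y$ with $f(Y)\subset Y$ in which every orbit is dense. By Zorn's lemma and compactness, the closure of every orbit contains a minimal set.

\begin{definition}
A set \textbf{separates} two points if it contains exactly one of them. A sequence $(A_i)_{i\ge1}$ of clopen sets, possibly empty or repeated, is \textbf{separating} if any two distinct points $x,y$ are separated by some $A_i$. We then write $N(x,y)$ for the least such $i$, and we put $N(x,x)=\infty$.
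\end{definition}

Since the sets $A_i$ are clopen, $N(x,y)\to\infty$ as $y\to x$.

\begin{definition}
A separating sequence is \textbf{delaying} if every $x\in X$ has a neighborhood $V$ such that
\begin{equation}\label{eq:delay}
N(f(x),f(y))>N(x,y)\qquad\text{for all } y\in V\setminus\{x\}.
\end{equation}
\end{definition}

\section{Purely attracting systems}\label{sec:attr}

In this section we show that a system whose finite orbits are attracting has a delaying sequence. If $A$ separates $f(x)$ and $f(y)$, then $f^{-1}(A)$ separates $x$ and $y$. So we would like to list $f^{-1}(A)$ before $A$, then $f^{-2}(A)$ before $f^{-1}(A)$, and so on. The role of markers is to stop this regress.

\subsection{Attracting orbits and markers}

The first definition is that of \cite{GO}.

\begin{definition}
A finite orbit $p$ is \textbf{attracting} if there is a clopen set $T\supset p$ with $f(T)\subset T$ and $\bigcap_{l\ge0}f^l(T)=p$. Such a set $T$ is an \textbf{attracting neighborhood} of $p$. The system is \textbf{purely attracting} if all its finite orbits are attracting.
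\end{definition}

\begin{notation}
For clopen sets $M$ and $A$, let $P_M(A)$ be the clopen set $f^{-1}(A)\setminus M$. Thus $x\in P_M^k(A)$ exactly when $f^k(x)\in A$ and $f^i(x)\notin M$ for $0\le i<k$.
\end{notation}

\begin{definition}
A \textbf{marker} is a pair $(M,F)$ of subsets of $X$, with $M$ clopen and $F$ finite, such that for every clopen set $A$ disjoint from $F$ there is $k$ with $P_M^k(A)=\emptyset$.
\end{definition}

For example, $(X,\emptyset)$ is a marker. In contrast with Krieger's markers, no spacing is required between the visits of an orbit to $M$.

\begin{lemma}\label{lem:open}
There are open sets $O_1,O_2,\dots\subset X$ such that each point lies in only finitely many of them, and each $O_n$ meets every minimal set that is not a finite orbit.
\end{lemma}

\begin{proof}
Consider the closed set
\[
L=\{x\in X : f^i(x)\le x\text{ for all } i\ge0\}.
\]
If $Y$ is a minimal set, then $L\cap Y=\{\max Y\}$, because all orbits in $Y$ are dense in $Y$. In particular $L\ne\emptyset$. Put
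\[
O_n=\{x\in X: 0<\dist(x,L)<1/n\}.
\]
Clearly no point lies in infinitely many $O_n$. If the minimal set $Y$ is not a finite orbit, then $y=\max Y$ is not periodic, so the points $f^i(y)$, $i\ge1$, are outside $L$. They are dense in $Y$, so one of them is at distance less than $1/n$ from $y\in L$. This point belongs to $O_n$.
\end{proof}

\begin{lemma}\label{lem:marker}
Let $(X,f)$ be purely attracting, and let $O\subset X$ be an open set meeting every minimal set that is not a finite orbit. Then there is a marker $(M,F)$ with $M\subset O$.
\end{lemma}

\begin{proof}
The closure of any orbit contains a minimal set, so it meets $O$ or contains a finite orbit. Hence the orbit itself enters a set $W$ which is either a clopen subset of $O$ or an attracting neighborhood. In other words, the open sets $f^{-i}(W)$, for such $W$ and $i\ge0$, cover $X$. A finite subcover gives an integer $m$, a clopen set $M\subset O$ and attracting neighborhoods $T_1,\dots,T_r$ of finite orbits $p_1,\dots,p_r$ such that
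\[
X=\bigcup_{i=0}^{m}f^{-i}(M\cup T_1\cup\dots\cup T_r).
\]
Here $M=\emptyset$ or $r=0$ is allowed. Put $F=p_1\cup\dots\cup p_r$.

Let $A$ be a clopen set disjoint from $F$. For each $j$, the compact sets $f^l(T_j)\cap A$ decrease with $l$ and have empty intersection. So there is $l\ge1$ with $f^l(T_j)\cap A=\emptyset$ for all $j$. Suppose that $x\in P_M^{m+l}(A)$. None of the points $x,\dots,f^m(x)$ is in $M$, so one of them is in some $T_j$, and then $f^m(x)\in T_j$. This gives $f^{m+l}(x)\in f^l(T_j)\cap A$, a contradiction. Hence $P_M^{m+l}(A)=\emptyset$.
\end{proof}

\subsection{Construction of a delaying sequence}

\begin{proposition}\label{prop:delay}
Every purely attracting system has a delaying sequence.
\end{proposition}

\begin{proof}
\textbf{(1) The list.}
By Lemmas~\ref{lem:open} and~\ref{lem:marker}, there are markers $(M_n,F_n)$, $n\ge1$, such that each point lies in only finitely many $M_n$. Put $(M_0,F_0)=(X,\emptyset)$. Choose finite clopen partitions $\U_0,\U_1,\dots$ of $X$, each refining the previous one, with mesh tending to $0$, and so fine that for all $n\ge1$:
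\begin{enumerate}[(i)]
\item each cell of $\U_{n-1}$ contains at most one point of $F_n$;
\item $M_n$ is a union of cells of $\U_{n-1}$.
\end{enumerate}
For each cell $A\in\U_n$ disjoint from $F_n$, the marker property provides a finite chain
\[
\emptyset=P_{M_n}^k(A),\quad P_{M_n}^{k-1}(A),\quad\dots,\quad P_{M_n}(A),\quad A.
\]
These chains, written one after another, form \emph{block $n$}. Let $(A_i)_{i\ge1}$ be the concatenation of the blocks $0,1,2,\dots$, continued by empty sets if it is finite.

\smallskip
\textbf{(2) The list is separating.}
We show that points $x,y$ lying in different cells of $\U_n$ are separated by a term of one of the blocks $0,\dots,n$. This suffices, since the mesh tends to $0$.

Take the least $m\le n$ such that $x$ and $y$ lie in different cells $A,A'$ of $\U_m$. One of these two cells is disjoint from $F_m$. For $m=0$ this is clear. For $m\ge1$ it follows from (i), because $A$ and $A'$ lie in the same cell of $\U_{m-1}$. The cell disjoint from $F_m$ is a term of block $m$, and it separates $x$ and $y$.

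\smallskip
\textbf{(3) The list is delaying.}
Fix $x$, and choose $n_0\ge1$ such that $x\notin M_n$ for all $n\ge n_0$. The blocks $0,\dots,n_0-1$ consist of finitely many clopen sets. So $x$ has a neighborhood $V$ such that, for $y\in V$, none of these sets separates $f(x)$ and $f(y)$.

Let $y\in V\setminus\{x\}$. If $f(x)=f(y)$, then \eqref{eq:delay} is trivial. Otherwise the first term $B$ separating $f(x)$ and $f(y)$ lies in a block $n\ge n_0$, and so $x\notin M_n$. We find an earlier term separating $x$ and $y$.
\begin{itemize}
\item If $y\notin M_n$, then $f^{-1}(B)\setminus M_n$ separates $x$ and $y$. Since $B\ne\emptyset$, this set is the term just before $B$.
\item If $y\in M_n$, then $x$ and $y$ lie in different cells of $\U_{n-1}$ by (ii). By step (2), they are separated before block $n$.\qedhere
\end{itemize}
\end{proof}

\begin{remark}
In a minimal Cantor system, $(M,\emptyset)$ is a marker for every nonempty clopen set $M$. For the theorem of \cite{BKO2} one can therefore skip both lemmas and let $M_1,M_2,\dots$ be any pairwise disjoint nonempty clopen sets.
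\end{remark}

\section{The embedding: proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Necessity of attraction}

This direction is standard. Attraction is invariant under conjugacy, so we may suppose that $f=g|_X$, where $g'=0$ on $X$. Let $p$ be a finite orbit. There is $r>0$ such that
\[
\dist(f(x),p)\le\tfrac12\dist(x,p)\qquad\text{for all } x\in X \text{ with }\dist(x,p)<r.
\]
By compactness and zero-dimensionality, there is a clopen set $T\subset X$ with
\[
\{x\in X:\dist(x,p)\le r/2\}\subset T\subset\{x\in X:\dist(x,p)<r\}.
\]
Then $f(T)\subset T$. Moreover $f^l(T)$ contains $p$ and lies within $2^{-l}r$ of $p$. Hence $p$ is attracting.

\subsection{Sufficiency of attraction}

Call a function $h\colon Z\to\R$, where $Z\subset\R$, \textbf{flat} if for all $z\in Z$ and $\varepsilon>0$ we have $|h(t)-h(z)|\le\varepsilon|t-z|$ for every $t\in Z$ close enough to $z$. We include a proof of the case of Jarn\'\i k's theorem that we need.

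\begin{lemma}\label{lem:ext}
A flat function $h$ on a nonempty compact set $Z\subset\R$ extends to a differentiable function $g\colon\R\to\R$ with $g'=0$ on $Z$.
\end{lemma}

\begin{proof}
Let $s(u)=3u^2-2u^3$. On $[0,1]$ we have $0\le s(u)\le3u$ and $s(u)+s(1-u)=1$, and also $s'(0)=s'(1)=0$. Put $g=h$ on $Z$, and let $g$ be constant on $(-\infty,\min Z]$ and on $[\max Z,\infty)$. On each bounded component $(a,b)$ of $\R\setminus Z$ put
\[
g(t)=s(1-u)\,h(a)+s(u)\,h(b),\qquad\text{where } t=(1-u)a+ub.
\]
Then $g$ is differentiable off $Z$. At an endpoint of a component of $\R\setminus Z$, its derivative from the side of that component is $0$.

By symmetry, it remains to show that the right derivative is $0$ at any $z\in Z$ that is a limit of points of $Z$ from the right. Given $\varepsilon>0$, choose $z'\in Z$, $z'>z$, such that $|h(t)-h(z)|\le\varepsilon(t-z)$ for all $t\in Z\cap[z,z']$. Any other $t\in[z,z']$ lies in a component $(a,b)\subset[z,z']$, and then
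\[
|g(t)-g(z)|\le3(1-u)\,\varepsilon(a-z)+3u\,\varepsilon(b-z)=3\varepsilon(t-z).\qedhere
\]
\end{proof}

Now let $(X,f)$ be purely attracting. Take a delaying sequence $(A_i)_{i\ge1}$ from Proposition~\ref{prop:delay}, and define the continuous map $\psi\colon X\to[0,1]$ by \eqref{eq:psi}. Since $\sum_{i>n}3^{-i^2}\le\frac12\,3^{-n^2}$ for every $n$, all distinct $x,y\in X$ satisfy
\begin{equation}\label{eq:size}
\tfrac12\,3^{-N(x,y)^2}\le|\psi(x)-\psi(y)|\le\tfrac32\,3^{-N(x,y)^2}.
\end{equation}
So $\psi$ is injective, and hence a homeomorphism onto the compact set $Z=\psi(X)$.

Fix $x$. For $y\ne x$ close to $x$ and $N=N(x,y)$, inequalities \eqref{eq:delay} and \eqref{eq:size} give
\[
\frac{|\psi(f(x))-\psi(f(y))|}{|\psi(x)-\psi(y)|}\le\frac{\frac32\,3^{-(N+1)^2}}{\frac12\,3^{-N^2}}=9^{-N}.
\]
Since $N(x,y)\to\infty$ as $y\to x$, the map $h=\psi\circ f\circ\psi^{-1}$ is flat on $Z$. Its extension $g$ from Lemma~\ref{lem:ext} satisfies $g\circ\psi=\psi\circ f$ and $g'=0$ on $Z$. This proves Theorem~\ref{thm:main}.\qed

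\begin{remark}
The values of $g$ are convex combinations of points of $Z$, so $g$ maps $[0,1]$ into itself. Thus $(X,f)$ is also realized inside a differentiable map of the unit interval, which is the form in which the theorem is restated in \cite[Section~4]{GO}.
\end{remark}

\end{document}
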